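# RG-flow interfaces between all supersymmetric $\mathcal N\ge(1,1)$ vacua of three-dimensional $SO(4)\times SO(4)$ gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of supersymmetric interfaces in three-dimensional $\mathcal N=8$ supergravity with gauge group $SO(4)\times SO(4)$, for every coupling ratio $\alpha>0$ and any number $n\ge4$ of vector multiplets. The theory has exactly three inequivalent AdS$_3$ vacua with at least $\mathcal N=(1,1)$ supersymmetry, and every pair of them is joined by a family of smooth Janus solutions. This includes the two distinct $\mathcal N=(1,1)$ vacua, for which the existence of an interface was an open problem. We also obtain a holographic RG flow between these two vacua.

## 1 Introduction

Janus solutions [1] are AdS-sliced domain walls dual to conformal interfaces. When their two ends approach different vacua, they can realize the RG interfaces of [2,3]. Supersymmetric examples of this kind in gauged supergravity have typically been found by numerical shooting, as in [4,5].

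The $SO(4)\times SO(4)$ gauging of three-dimensional $\mathcal N=8$ supergravity [6] depends on a ratio of couplings $\alpha$. Berg and Samtleben [7] found that, besides the $\mathcal N=(4,4)$ vacuum $V_0$, it has two $\mathcal N=(1,1)$ vacua. We call them $V_4$ and $V_3$, after the number of active vector multiplets. Chen, Gutperle and Hultgreen-Mena [8] constructed interfaces between $V_0$ and each of these numerically, at $\alpha=1$. Gutperle and Hultgreen-Mena [9] extended the numerical analysis to general $\alpha$. Both papers use two-scalar truncations, none of which contains both $V_3$ and $V_4$. An interface between these two vacua was left as an open problem in [8].

In this paper we prove the following, for all $\alpha>0$ and $n\ge4$.

1. Up to symmetries, $V_0,V_4,V_3$ are the only AdS$_3$ vacua with at least $\mathcal N=(1,1)$ supersymmetry, even when all $8n$ scalars are allowed. Their central charges obey $c_0>c_4>c_3$.
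2. There are supersymmetric RG flows from $V_0$ to $V_4$, from $V_0$ to $V_3$, and from $V_4$ to $V_3$.
3. Every pair of these vacua is joined by smooth AdS$_2$-sliced solutions preserving at least two supercharges. The solutions form families with at least the following numbers of parameters:

| ends | $V_0,V_0$ | $V_0,V_4$ | $V_0,V_3$ | $V_4,V_4$ | $V_4,V_3$ | $V_3,V_3$ |
|---|---|---|---|---|---|---|
| parameters | 8 | 7 | 6 | 6 | 5 | 4 |

4. Along a sequence of $V_3$–$V_4$ interfaces, the effective central charge and the transmission central charge both tend to $c_3$, while the interface entropy tends to $-\infty$.

We write the BPS equations as a rotated gradient flow, a form familiar from four dimensions [4]. Arav et al. [5] observed numerically that an RG interface can degenerate into the infrared vacuum followed by a Poincaré-sliced flow. We reverse this degeneration and combine it with a topological shooting argument.

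The paper is organized as follows. In section 2 we derive a superpotential for eight scalars and find its critical points and spectra. In section 3 we obtain the flow equations. In section 4 we construct the solutions and compute the limits of their observables. Section 5 contains a discussion, and appendix A classifies the vacua of the full theory.

## 2 Three-dimensional $\mathcal N=8$ gauged supergravity

We use the conventions of [8], with signature $(+--)$ and $g>0$. Apart from Chern–Simons terms, the bosonic Lagrangian is
$$e^{-1}\mathcal L=-\tfrac14R+\tfrac14\mathcal P^{Ir}_\mu\mathcal P^{Ir\,\mu}+W .$$
The scalars are described by a matrix $L\in SO(8,n)$, with columns $e_I$ ($I=1,\dots,8$) and $f_r$ ($r=9,\dots,8+n$). The embedding tensor is the four-form $\Theta=\alpha E^{1234}+E^{5678}$ on $\mathbb R^{8,n}$. In terms of real symmetric $16\times16$ gamma matrices, the fermion shifts act on the supersymmetry parameter as
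$$A_1=-\tfrac1{48}\Theta(e_I,e_J,e_K,e_L)\Gamma^{IJKL},\qquad A_2^r=\tfrac1{12}\Theta(e_I,e_J,e_K,f_r)\Gamma^{IJK}. \tag{2.1}$$
The sign of $A_2^r$ accounts for the transposition in $A_2^{A\dot Ar}\epsilon^A$. The potential obeys the Ward identity [6]
$$A_1^2-\tfrac12\sum_r(A_2^r)^TA_2^r=\frac{W}{2g^2}\,\mathbb 1 . \tag{2.2}$$

### 2.1 The eight-scalar sector

In the sector introduced in [7], $L$ consists of four blocks. The $i$-th block involves the directions $(i,i+4,i+8)$, and its columns are
$$e_i=(\cos p_i,-\sin p_i,0),\quad e_{i+4}=(\sin p_i\cosh q_i,\cos p_i\cosh q_i,\sinh q_i),\quad f_{i+8}=(y_i,x_i,\cosh q_i), \tag{2.3}$$
where $x_i=\cos p_i\sinh q_i$ and $y_i=\sin p_i\sinh q_i$. This sector is the fixed locus of the symmetries that reverse an even number of blocks. No gauge field is invariant under them, so the truncation is consistent with vanishing gauge fields.

The target space $\mathcal M$ is a product of four hyperbolic discs, with coordinates $z_i=\tanh(q_i/2)e^{-ip_i}$. Along a curve $\phi(u)$ in $\mathcal M$, the orthonormal complex components of the velocity are
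$$\nu_i=q_i'-i\sinh q_i\,p_i' .$$
We also write $\mathcal A=\sum_i\cosh q_i\,p_i'$. Define
$$a_i=\cos p_i+i\sin p_i\cosh q_i,\qquad b_i=\cos p_i\cosh q_i+i\sin p_i,$$
$$Z_1=g\alpha\prod_ia_i,\qquad Z_2=g\prod_ib_i,\qquad Z=Z_1+Z_2,\qquad D_i=Z_1\frac{iy_i}{a_i}+Z_2\frac{x_i}{b_i}. \tag{2.4}$$
Note that $|a_i|^2=1+y_i^2$, $|b_i|^2=1+x_i^2$ and $a_i\bar b_i=\cosh q_i+ix_iy_i$. The real superpotential is
$$w=|Z|=g\,\frac{\big|\alpha\prod_i(1-z_i^2)+\prod_i(1+z_i^2)\big|}{\prod_i(1-|z_i|^2)} . \tag{2.5}$$
In each block, differentiation gives
$$a'=i\cosh q\,p'a+iy\nu,\quad b'=i\cosh q\,p'b+x\nu,\quad x'=\mathrm{Re}(\bar b\nu),\quad y'=\mathrm{Re}(i\bar a\nu). \tag{2.6}$$
Hence $Z'=i\mathcal AZ+\sum_iD_i\nu_i$, and
$$(\nabla w)_i=w\bar D_i/\bar Z,\qquad F\equiv|\nabla w|^2=\sum_i|D_i|^2 . \tag{2.7}$$

To relate $w$ to the fermion shifts, let $\Gamma_i^\pm=\frac12(\Gamma^i\pm i\Gamma^{i+4})$. Let $N$ be the unit spinor annihilated by all $\Gamma_i^+$, with its phase fixed by $\Gamma_1^-\Gamma_2^-\Gamma_3^-\Gamma_4^-N=-\bar N$. It obeys $\Gamma^{1234}N=\Gamma^{5678}N$, so it has the chirality of the supersymmetry parameter. From (2.3),
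$$E^i(e_I)\Gamma^I=\bar a_i\Gamma_i^++a_i\Gamma_i^-,\qquad E^{i+4}(e_I)\Gamma^I=-i\bar b_i\Gamma_i^++ib_i\Gamma_i^- .$$
We insert these in (2.1) and use $\prod_{j\ne i}\Gamma_j^-N=(-1)^i\Gamma_i^+\bar N$. The result is
$$2gA_1N=Z\bar N,\qquad 2gA_2^{i+8}N=-iD_i\Gamma_i^+\bar N , \tag{2.8}$$
while $A_2^r=0$ for $r>12$. The identity (2.2) then gives
$$W=\tfrac12w^2-\tfrac14F . \tag{2.9}$$
The eigenvalue of $A_1$ used in the two-scalar truncations of [8,9] is the restriction of $w/2g$.

### 2.2 Supersymmetric AdS$_3$ vacua

The spinors $N$ and $\bar N$ give unbroken supersymmetries exactly where all $D_i$ vanish. The AdS radius is then $1/w$, and the central charge is $c=3/(2Gw)$. Since $x_ia_i-iy_ib_i=\sinh q_i$, we can write
$$D_i=Z\frac{iy_i}{a_i}+Z_2\frac{\sinh q_i}{a_ib_i}=Z\frac{x_i}{b_i}-Z_1\frac{\sinh q_i}{a_ib_i}. \tag{2.10}$$
The origin is the vacuum $V_0$, with $w_0=g(1+\alpha)$.

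At any other vacuum, call a block active if $q_i\neq0$. The numbers $Z_1$ and $Z_2$ never vanish. So (2.10) implies $Z\ne0$ and, for each active block,
$$Z_1/Z=a_i\cos p_i,\qquad Z_2/Z=-ib_i\sin p_i . \tag{2.11}$$
It follows that $\sin2p_i\neq0$, and that all active blocks share the values of $\cos^2p_i$ and $\cosh q_i\sin2p_i$. They therefore share $z_i^2$.

Permutations of blocks, the maps $z_i\to-z_i$, and simultaneous conjugation of all $z_i$ belong to the symmetry group $SO(4)\times SO(4)\times O(n)$. We may thus take $z_1=\dots=z_k$ with $0<p<\pi/2$, and set the other $z_i$ to zero. The vacuum condition becomes
$$\alpha(a/b)^{k-1}=i\cot p .$$
The argument $\theta$ of $a/b$ lies in $(0,\pi/2)$ and $k\le4$. Hence $(k-1)\theta=\pi/2$, which forces $k=3$ or $k=4$. With $s=\sin\frac{\pi}{2(k-1)}$, the condition reads
$$\frac{x^2y^2}{(1+x^2)(1+y^2)}=s^2,\qquad \frac{x(1+x^2)^{(k-1)/2}}{y(1+y^2)^{(k-1)/2}}=\alpha . \tag{2.12}$$
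Along the curve defined by the first equation, $y$ decreases as $x$ increases, and the second ratio increases from $0$ to $\infty$. So there is exactly one solution $V_k$ for each $\alpha>0$. We denote its superpotential by $w_k$.

These are the vacua of [7,9]. At $\alpha=1$ one finds $w_4=4g$ and $w_3=2(1+\sqrt2)g$. Appendix A shows that the remaining scalars give no further vacua with $\mathcal N\ge(1,1)$.

### 2.3 Spectrum

Along a geodesic of $\mathcal M$ we have $\nu_i'=i\cosh q_i\,p_i'\nu_i$. Applying (2.6) twice gives
$$(\partial_u-i\mathcal A)^2Z=\tfrac12Z\sum_i|\nu_i|^2+\sum_{i,j}M_{ij}\nu_i\nu_j, \tag{2.13}$$
$$M_{ii}=\tfrac12\Big(Z_2\frac{\bar b_i}{b_i}-Z_1\frac{\bar a_i}{a_i}\Big),\qquad M_{ij}=Z_2\frac{x_ix_j}{b_ib_j}-Z_1\frac{y_iy_j}{a_ia_j}\quad(i\ne j).$$
Thus the complex-linear part of the Hessian of $\log w$ equals $\frac12$ everywhere. At a vacuum, the Hessian $H$ of $w$ has eigenvalues $w(\frac12\pm m_j)$, where the $m_j$ are the singular values of $M/Z$.

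At $V_0$, all four $m_j$ equal $|1-\alpha|/(2+2\alpha)<\frac12$.

At $V_k$, equation (2.11) shows that $M/Z$ restricted to the active blocks has diagonal entries $-\frac12$ and off-diagonal entries $-\tau$, where
$$\tau=\frac{ixy}{ab},\qquad|\tau|=s,\qquad\mathrm{Re}\,\tau=s^2\Big(1+\frac2{\sinh^2q}\Big).$$
The mode $\delta z_1=\dots=\delta z_k$ and the $k-1$ modes orthogonal to it therefore have
$$m_\parallel^2=\tfrac14+(k-1)s^2\Big(k+\frac2{\sinh^2q}\Big)>\tfrac14,\qquad m_\perp^2=\tfrac14-\frac{2s^2}{\sinh^2q}<\tfrac14 . \tag{2.14}$$
At $V_3$ the inactive block decouples, with
$$m^2=\frac{|Z_2-Z_1|^2}{4|Z|^2}=\tfrac14\big(1+\sin^22p\,\sinh^2q\big)>\tfrac14 . \tag{2.15}$$
At $\alpha=1$ we obtain $m_\parallel=2$ for $V_4$ and $m_\parallel=\frac12+\sqrt2$ for $V_3$. These reproduce the dimensions $\frac12+m_\parallel$ and $\frac32+m_\parallel$ found in [8].

All critical points of $w$ are therefore nondegenerate, for every $\alpha>0$. The numbers of negative eigenvalues are
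$$\iota(V_0)=0,\qquad\iota(V_4)=1,\qquad\iota(V_3)=2 . \tag{2.16}$$
The second negative direction at $V_3$ lies outside the truncations of [8,9]. It is the one that leads to $V_4$.

## 3 Janus flow equations

We take $ds^2=e^{2B(u)}ds^2_{\mathrm{AdS}_2}-du^2$, with scalars $\phi(u)\in\mathcal M$ and vanishing gauge fields. We will show that every solution of
$$\phi'=-e^{i\beta}\nabla w,\qquad\beta'=\Big(\frac Fw-w\Big)\sin\beta \tag{3.1}$$
with $w>0$ and $0<\beta<\pi$ is a supersymmetric solution of the theory, where the metric is given by $e^{-B}=w\sin\beta$. Equations (3.1) imply
$$w'=-F\cos\beta,\qquad B'=w\cos\beta,\qquad B''=e^{-2B}-F . \tag{3.2}$$
The system is real-analytic in the coordinates $z_i$ wherever $w>0$. The singularity of the frame (2.3) at $q_i=0$ is removed by a local $SO(8)$ rotation.

### 3.1 Killing spinors

Let $\sigma=i\gamma_2$, so that $\sigma^2=1$. Let $\hat\nabla_\mu$ and $\gamma_\mu$ refer to the unit AdS$_2$. The Killing spinor equations of [8] are
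$$\hat\nabla_\mu\epsilon=-\tfrac i2e^B\gamma_\mu(B'\sigma+2gA_1)\epsilon,\qquad \epsilon'+\tfrac14\mathcal Q_u^{IJ}\Gamma^{IJ}\epsilon+g\sigma A_1\epsilon=0,\qquad \mathcal P_u^{Ir}\Gamma^I\sigma\epsilon=2gA_2^r\epsilon . \tag{3.3}$$
The currents of the sector (2.3) satisfy
$$\tfrac14\mathcal Q_u^{IJ}\Gamma^{IJ}N=\tfrac i2\mathcal AN,\qquad\mathcal P_u^{I,i+8}\Gamma^I=i\nu_i\Gamma_i^--i\bar\nu_i\Gamma_i^+ .$$

Take an AdS$_2$ Killing spinor, $\hat\nabla_\mu\zeta=\frac i2\gamma_\mu\zeta$, and set $\xi=(1-i\sigma)\zeta$. Then $\hat\nabla_\mu\xi=-\frac12\gamma_\mu\sigma\xi$. Define
$$\epsilon=h(u)\big(N\xi-e^{i\psi}\bar N\sigma\xi\big),\qquad\psi=\beta+\arg Z .$$

Since $\bar Ze^{i\psi}=B'+ie^{-B}$, equation (2.8) gives
$$e^B(B'\sigma+2gA_1)\epsilon=-ih\big(N\sigma\xi+e^{i\psi}\bar N\xi\big),$$
so the first equation in (3.3) holds. The third reduces to $\nu_i=-e^{i\psi}\bar D_i$, which is the first equation in (3.1). The $N$ and $\bar N$ components of the second are
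$$h'/h=\tfrac12\big(we^{i\beta}-i\mathcal A\big),\qquad\psi'=\mathcal A-w\sin\beta .$$
The former determines $h$. The latter follows from (3.1), because $(\arg Z)'=\mathcal A-(F/w)\sin\beta$.

We have found a two-dimensional complex space of solutions to equations that are compatible with the Majorana condition. Hence at least two real supercharges are preserved. For one active block and $\alpha=1$ we recover $q'=-g\sinh q\cos\beta$ and $p'=g\sin\beta$, as in [8].

### 3.2 Equations of motion

The Einstein equations are
$$B''+2B'^2+e^{-2B}=4W,\qquad-2(B''+B'^2)=|\phi'|^2-4W .$$
Both follow from (2.9) and (3.2).

The scalar equation is $\nabla_u\phi'+2B'\phi'=-2\nabla W=(H-2w)\nabla w$. By (2.13), the complex-linear part of $H$ maps $\nabla w$ to $\frac12(w+F/w)\nabla w$. Differentiating (3.1) therefore gives
$$\nabla_u\phi'=H\nabla w+ie^{i\beta}\Big[\Big(w+\frac Fw\Big)\sin\beta-\beta'\Big]\nabla w=H\nabla w+2iw\,e^{i\beta}\sin\beta\,\nabla w .$$
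Adding $2B'\phi'=-2w\,e^{i\beta}\cos\beta\,\nabla w$ yields the scalar equation.

On the invariant set $\beta=0$, the same computations apply to flat slices, with $B'=w$, constant $\xi$, and the terms in $e^{-B}$ omitted. They give the Poincaré-sliced flows $\phi'=-\nabla w$, for which $u$ increases towards the ultraviolet.

## 4 Janus and RG-flow solutions

Each vacuum $V$ gives two fixed points of (3.1), namely $V_+$ at $\beta=0$ and $V_-$ at $\beta=\pi$. The linearization at $V_\pm$ has eigenvalues $\mp w$, $\mp w(\frac12+m_j)$ and $\mp w(\frac12-m_j)$, so both points are hyperbolic.

Let $\mathcal U(V)$ be the unstable manifold of $V_-$, and $\mathcal S(V)$ the stable manifold of $V_+$. Both are real-analytic and have dimension $9-\iota(V)$. The local unstable manifold $\mathcal D(V)$ of $V_+$ is a disc of dimension $\iota(V)$ in $\beta=0$. It consists of Poincaré-sliced flows with $V$ in the infrared.

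An orbit in $\mathcal U(V)\cap\mathcal S(V')$ with $0<\beta<\pi$ is an interface between $V$ and $V'$. Indeed, $B$ is finite for all $u$, and convergence to a hyperbolic point is exponential. The solution is thus smooth and asymptotically AdS$_3$ at both ends.

### 4.1 Solutions near a vacuum

The AdS$_2$ slicing of $V$ is itself an orbit from $V_-$ to $V_+$. In units where $w=1$, it has $\cos\beta=\tanh u$. Choose a unitary basis in which $M/Z=\mathrm{diag}(m_j)$. The linearized scalar equations about this orbit are
$$\delta_j'=-e^{i\beta}\big(\tfrac12\delta_j+m_j\bar\delta_j\big).$$
Using $\beta'=-\sin\beta$, one checks that their general solution is
$$\delta_j=\frac{e^{i\beta/2}}{\sqrt{\cosh u}}\big(k_je^{-m_ju}+i\,l_je^{m_ju}\big),\qquad k_j,l_j\in\mathbb R . \tag{4.1}$$
The variation of $\beta$ decouples and corresponds to a translation of $u$.

The tangent spaces of $\mathcal S(V)$ and $\mathcal U(V)$ consist of the solutions that decay at $+\infty$ and at $-\infty$, respectively. A mode with $m_j<\frac12$ decays at both ends. For $m_j>\frac12$, decay at $+\infty$ requires $l_j=0$, while decay at $-\infty$ requires $k_j=0$. The two tangent spaces therefore span the whole space, so $\mathcal U(V)$ and $\mathcal S(V)$ are transverse along the vacuum orbit.

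Their intersection near this orbit has dimension $9-2\iota(V)$. Removing translations of $u$ leaves $8-2\iota(V)$ parameters. This proves the three entries of the table with equal ends.

Transversality also lets us use the inclination lemma [10]. Suppose that a disc $\Sigma$, with the dimension of the unstable manifold of a hyperbolic point, crosses the stable manifold transversally inside a small box around that point. Consider the part of $\Sigma$ that stays in the box for a time $T$. The lemma states that its image at time $T$ converges to the local unstable manifold as $T\to\infty$.

We can choose $\Sigma\subset\mathcal U(V)$ through a point of the vacuum orbit near $V_+$. This gives the following gluing statement.

**(G)** For any continuous path $\mathsf c:[0,1]\to\mathcal D(V)$, there are paths $\mathsf c_T$ in $\mathcal U(V)$, with $0<\beta<\pi$, that converge uniformly to $\mathsf c$ as $T\to\infty$. The orbits through $\mathsf c_T$ converge to the vacuum orbit on every half-line $u\le u_1$. They remain in the box between $\Sigma$ and $\mathsf c_T$.

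### 4.2 Global behavior of the flow

The sublevel sets of $w$ are not compact, so we must exclude an escape to infinity. We first show that
$$F\to\infty\quad\text{if}\quad\max_iq_i\to\infty\ \text{ with } w \text{ bounded}. \tag{4.2}$$

Write $a_i\bar b_i=\rho_ie^{i\theta_i}$, with $|\theta_i|<\pi/2$. Then $\rho_i\ge\cosh q_i$ and $\rho_i|\sin\theta_i|=|x_iy_i|\le\frac12\sinh^2q_i$. Since $|x_i/b_i|$ and $|y_i/a_i|$ are less than one, the two forms of (2.10) give
$$(|D_i|+w)^2\ge|Z_1Z_2|\frac{\sinh^2q_i}{\rho_i^2}\ge2\alpha g^2|\sin\theta_i|\prod_{j\ne i}\rho_j . \tag{4.3}$$
In the limit (4.2), $|Z_1Z_2|=\alpha g^2\prod_j\rho_j$ diverges while $Z_1+Z_2$ stays bounded. Hence $Z_1/Z_2\to-1$. The argument of this ratio is $\sum_i\theta_i$, so eventually $|\sum_i\theta_i|>7\pi/8$.

At least two of the $|\theta_i|$ must then exceed $\pi/8$. For one of these two indices, the product in (4.3) contains the largest $\rho_j$ and diverges. This proves (4.2).

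Now fix $w_*>0$ smaller than $w_0$, $w_3$ and $w_4$, and define
$$\Omega=\{\,w>w_*,\ \ 0\le\beta<\pi/2,\ \ w\sin\beta<w_*/2\,\}.$$
In $\Omega$ we have $\sin\beta<\frac12$, and both $w$ and $w\sin\beta$ are non-increasing. An orbit can leave $\Omega$ only through $w=w_*$, and it crosses this level transversally.

Suppose that an orbit does not leave. Then (3.2) gives $\int F\,du\le\frac2{\sqrt3}w(0)$. By (4.2), outside a compact subset of $\{w\le w(0)\}$ we have $F\ge1$ and hence $|\phi'|\le F$. The orbit travels a finite distance outside this subset. As $\mathcal M$ is complete, the orbit is bounded and exists for all positive $u$.

Along such an orbit $w\sin\beta$ decays exponentially, so its limit set lies in $\beta=0$. The limit set is connected and invariant, and $w$ is constant on it. It is therefore a single critical point.

Let $\Omega_*$ be the set of points of $\Omega$ whose orbits reach $w=w_*$. Let $\Omega_0$ be the set of points whose orbits stay in $\Omega$ and converge to $V_0$. The first set is open by transversality, and the second is open because $(V_0)_+$ is a sink. We have shown:

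**(T)** The sets $\Omega_*$ and $\Omega_0$ are open in $\Omega$ and disjoint. Every other point of $\Omega$ flows to a symmetry image of $V_3$ or $V_4$.

### 4.3 Poincaré-sliced RG flows

Set $\beta=0$ and restrict to the disc $z_1=\dots=z_k=z$, with the other $z_i$ zero and $k=3$ or $4$. This disc and its real and imaginary axes are fixed loci of symmetries. The open quadrant $0<p<\pi/2$ is therefore invariant.

The quadrant contains exactly one critical point, $V_k$, which is a saddle by (2.14). It also contains a zero of $Z$. Indeed, $a/b=(1-z^2)/(1+z^2)$ takes there every value with argument in $(0,\pi/2)$, including $\alpha^{-1/k}e^{i\pi/k}$.

For this argument, include the points with $w\le w_*$ in $\Omega_*$, which remains open. The quadrant is the disjoint union of its parts in $\Omega_0$ and $\Omega_*$, both non-empty, and the stable curve of $V_k$. As the quadrant is connected, $\Omega_0$ has a boundary point on this curve.

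Orbits of $\Omega_0$ near that point pass arbitrarily close to the saddle and then follow one of its two descending branches. So one branch lies in the closure of $\Omega_0$. It cannot return to $V_k$, because $w$ decreases along it. It cannot lie in $\Omega_*$, which is open and disjoint from $\Omega_0$. Hence it lies in $\Omega_0$. Exchanging the roles of the two sets shows that the other branch lies in $\Omega_*$.

The first branch is an RG flow from $V_0$ to $V_k$, so $w_0<w_k$. For $k=4$ and $\alpha=1$ it is the exact flow of [7].

The disc $\mathcal D(V_3)$ is two-dimensional and contains both branches of $V_3$. We can join them by a path $\mathsf c$ in $\mathcal D(V_3)$ that avoids $V_3$ itself. Then
$$\mathsf c(0)\in\Omega_0,\qquad\mathsf c(1)\in\Omega_*,\qquad w<w_3\ \text{ on }\mathsf c . \tag{4.4}$$
An interval cannot be covered by two disjoint non-empty open sets. By (T), some point of $\mathsf c$ flows to an image of $V_3$ or $V_4$. The former is impossible, since $w<w_3$ along the orbit.

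This orbit is an RG flow from $V_4$ to $V_3$. It shows in particular that $w_4<w_3$, and so $c_0>c_4>c_3$.

### 4.4 RG-flow interfaces

First apply (G) to a constant path on the branch of $V_k$ that lies in $\Omega_0$. Since $\Omega_0$ is open, a non-empty open subset of $\mathcal U(V_k)$, with $0<\beta<\pi$, flows to $V_0$. This gives $V_k$–$V_0$ interfaces with $8-\iota(V_k)$ parameters.

Next apply (G) to the path in (4.4). All conditions in (4.4) are open, so for large $T$ they also hold for $\mathsf c_T$, which lies in $\Omega$. The argument following (4.4) gives a point of $\mathsf c_T$ that flows to an image of $V_4$.

This point belongs to $\mathcal U(V_3)$ and has $0<\beta<\pi$. **Its orbit is a supersymmetric interface between the two distinct $\mathcal N=(1,1)$ vacua.**

To count parameters, take a connected neighborhood of $\mathsf c_T$ in the seven-dimensional manifold $\mathcal U(V_3)$, contained in $\Omega\cap\{w<w_3\}$. Let $X$ be the set of its points that flow to an image of $V_4$. By (T), $X$ is closed and separates this neighborhood.

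The local stable manifold of $(V_4)_+$ is an analytic hypersurface. An orbit that passes close to $(V_4)_+$ without lying on this hypersurface drops below $w=w_4$, and then cannot converge to any image of $V_4$. Thus $X$ is locally the zero set of one real-analytic function.

An analytic set of codimension two or more does not separate a connected manifold. So $X$ contains a manifold of dimension at least six, made of orbits. Removing translations leaves at least five parameters, which completes the table.

The invariant four-scalar sector $z_1=z_2=z_3$, with $z_4$ free, contains both negative directions of $V_3$. The same proof applies within it and gives at least a one-parameter family. Four scalars, the minimum anticipated in [8], are therefore enough.

### 4.5 Holographic observables

Write $e^B\sim\Lambda_{L,R}\,e^{w_{L,R}|u|}$ at the two ends. We use the holographic formulas for the effective central charge [11], the transmission central charge [12], and the interface entropy (see [13]). In our normalization they are
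$$c_{\rm eff}=\frac3{2G}\min_ue^B,\qquad c_{LR}=\frac{3/G}{w_L+w_R+\int F\,du},\qquad\ln\mathfrak g=-\tfrac16\big(c_L\ln\Lambda_L+c_R\ln\Lambda_R\big)+\text{const}.$$

An interface with non-constant scalars has $F>0$ everywhere. By (3.2), $w$ rises from its value at either end and attains its maximum at a point with $\beta=\pi/2$. Since $e^{-B}=w\sin\beta$, we find
$$c_{\rm eff}=\frac{3}{2G\max_uw}<\min(c_L,c_R). \tag{4.5}$$

Now take the $V_3$–$V_4$ solutions of section 4.4 with $T\to\infty$, and fix a large $u_1$. By (G), they converge to the $V_3$ vacuum orbit for $u\le u_1$. The convergence has uniform exponential tails, because the orbits lie in $\mathcal U(V_3)$. For $u\ge u_1$, the function $w$ decreases to $w_4$, and $\sin\beta\le e^{-B(u_1)}/w_4$.

It follows that $\max w\to w_3$ and $\int_{-\infty}^{u_1}F\,du\to0$. On the rest of the orbit, $F\,du=-dw/\cos\beta$, and $\cos\beta$ is uniformly close to one when $u_1$ is large. Hence $\int F\,du\to w_3-w_4$, and
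$$c_{\rm eff}\to c_3,\qquad c_{LR}\to c_3 . \tag{4.6}$$
The bounds $c_{LR}\le c_{\rm eff}\le\min(c_L,c_R)$ of [14] are thus saturated in the limit. Energy incident from the $V_3$ side is then fully transmitted.

Finally, $\Lambda_L$ converges, while
$$\ln\Lambda_R\ \ge\ B(u_1)-w_4u_1+\int_{u_1}^\infty(w-w_4)\,du-\int_{u_1}^\infty w\sin^2\beta\,du .$$
The last integral is uniformly bounded, because $w\sin^2\beta\le e^{-2B}/w_4$ and $B'\ge\frac{\sqrt3}2w_4$. The first integral diverges, because $w\ge w_4$ and $w\to w_3$ on every fixed interval. So $\ln\mathfrak g\to-\infty$. In particular, there are infinitely many physically inequivalent $V_3$–$V_4$ interfaces.

## 5 Discussion

We have shown that, for every $\alpha>0$, any two vacua of the $SO(4)\times SO(4)$ theory with at least $\mathcal N=(1,1)$ supersymmetry are joined by a supersymmetric interface. This establishes the existence of the $V_0$–$V_4$ and $V_0$–$V_3$ interfaces, previously known numerically [8,9], and enlarges their families. It also settles the question in [8] about an interface between $V_3$ and $V_4$.

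The argument avoids numerical fine-tuning for two reasons. The linearized problem (4.1) is exactly solvable. Moreover, the fine-tuned solutions form the boundary between two open sets of orbits.

The proof does not give the solutions in closed form. It also constructs only the parts of the families that lie near a vacuum or near a degenerate limit. In particular, it does not cover the isolated solutions of [8,9] that join a vacuum to its image under $p\to-p$. It would be interesting to follow the $V_3$–$V_4$ family away from the limit $T\to\infty$, and to determine whether it contains a source-free member like the one found in [5].

## A Vacua of the full theory

A vacuum with $\mathcal N\ge(1,1)$ has real orthonormal spinors $\epsilon_\pm$ with $A_2^r\epsilon_\pm=0$ and $2gA_1\epsilon_\pm=\pm w\epsilon_\pm$, where $w>0$. The group $Spin(8)$ is transitive on orthonormal pairs of spinors. After a local rotation we may therefore assume that $N=(\epsilon_++i\epsilon_-)/\sqrt2$. Then $A_2^rN=0$ and $2gA_1N=w\bar N$.

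Set $X_i=e_i$, $Y_i=e_{i+4}$ and $v_i=X_i+iY_i$. Expanding (2.1) in the $\Gamma_i^\pm$, the components of these equations with four, two and three factors of $\Gamma^-$ give
$$Z\equiv g\,\Theta(v_1,v_2,v_3,v_4)\ne0,\qquad\sum_k\Theta(v_i,v_j,v_k,\bar v_k)=0,\qquad\Theta(v_i,v_j,v_k,f_r)=0 . \tag{A.1}$$

Define vectors $u_i$ by $\langle u_i,\cdot\rangle=(g/Z)\,\Theta(v_1,\dots,\cdot\,,\dots,v_4)$, with the free argument in the $i$-th slot. Then $\langle u_i,v_j\rangle=\delta_{ij}$. The last condition in (A.1) gives
$$2u_i=\bar v_i+\sum_j\mu_{ij}v_j,$$
and the second condition says that $\mu$ is symmetric. By Takagi factorization, a $U(4)$ change of the $v_i$ makes $\mu=\mathrm{diag}(\mu_i)$ with $\mu_i\ge0$. This changes $N$ only by a phase. Thus
$$2u_i=(1+\mu_i)X_i-i(1-\mu_i)Y_i . \tag{A.2}$$

Decompose $\mathbb R^{8,n}=\mathbb R^4\oplus\mathbb R^4\oplus\mathbb R^n$. The $u_i$ have no $\mathbb R^n$ component. By (A.2), neither do the $X_i$, and neither does $Y_i$ unless $\mu_i=1$.

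In each $\mathbb R^4$, the cofactor expansion of the determinant gives $u_i\cdot v_j=\kappa\,\delta_{ij}$. Here $\kappa$ is the contribution of that factor to $Z$, divided by $Z$. In real terms, within each $\mathbb R^4$,
$$\begin{aligned}(1+\mu_i)\,X_i\cdot X_j+(1-\mu_i)\,Y_i\cdot Y_j&=2\,\mathrm{Re}\,\kappa\;\delta_{ij},\\(1+\mu_i)\,X_i\cdot Y_j-(1-\mu_i)\,Y_i\cdot X_j&=2\,\mathrm{Im}\,\kappa\;\delta_{ij}.\end{aligned} \tag{A.3}$$
The two values of $\kappa$ add up to one. Choose an $\mathbb R^4$ with $\kappa\neq0$ and call it the reference factor. The projections of the $v_i$ to it are linearly independent.

We claim that the basis can be chosen so that, in each of the three summands, the projections of $X_i,Y_i$ are orthogonal to those of $X_j,Y_j$ for $i\ne j$. By orthonormality of the frame, it suffices to show this in two summands.

If $\mu_i\ne\mu_j$, the claim follows from (A.3) and the same equations with $i\leftrightarrow j$. In the reference factor, the real spans belonging to different values of $\mu$ are thus orthogonal. By linear independence, a group of $k$ equal $\mu_i$ spans at least $k$ real dimensions, and hence exactly $k$. Write $X,Y$ for the matrices formed by the projections of such a group to the reference factor. There are three cases.

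- **$\mu=0$.** Equations (A.3) say that $(X+iY)^\dagger(X+iY)$ is a multiple of the identity. A $U(k)$ rotation diagonalizes $(X+iY)^T(X+iY)$. There are no $\mathbb R^n$ components.
- **$\mu\ne0,1$.** The second equation and its transpose make $X^TY$ a multiple of the identity. An $O(k)$ rotation diagonalizes $X^TX$, and the first equation then makes $Y^TY$ diagonal. Again there are no $\mathbb R^n$ components.
- **$\mu=1$.** Now $X^T(X+iY)=\kappa\,\mathbb 1$, so $X$ has rank $k$ and spans the whole $k$-dimensional space. Both $X^TX$ and $X^TY$ are multiples of the identity, so $Y$ is a multiple of $X$. An $O(k)$ rotation makes the $\mathbb R^n$ components of the $Y_i$ orthogonal.

This proves the claim.

Each pair $X_i,Y_i$ therefore projects onto a line in the reference factor, and onto at most a line in $\mathbb R^n$. Its projection to the other $\mathbb R^4$ cannot vanish, because a positive two-plane does not fit in a space of signature $(1,n)$. These four projections are mutually orthogonal, so they are lines as well.

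An $SO(4)\times SO(4)\times O(n)$ transformation aligns all these lines with the coordinate axes. The vacuum then lies in the sector (2.3). Each $v_i$ equals, up to a phase, the vector $e_i+ie_{i+4}$ of (2.3) or its conjugate.

The number of conjugates is even, since the two frames have the same orientation. Reflecting the corresponding axes of the first $\mathbb R^4$ is an $SO(4)$ transformation that removes the conjugations. The condition $A_2^rN=0$ now reads $D_i=0$. By section 2.2, the vacuum is $V_0$, $V_3$ or $V_4$.
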